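\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage{microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Gaffke's Test for the Average of Unequal Means:\\ The Sharp Size at Small Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_1,\ldots,X_n$ be independent and nonnegative, and let $K$ be Gaffke's Dirichlet statistic. \citet{VT} showed that $K(X)$ is a $p$-value if every mean is at most $1$. We assume only that the \emph{average} of the means is at most $1$, and prove that $\Pp\{K(X)\le\alpha\}\le(1+o(1))\alpha$ as $\alpha\to0$, uniformly in $n$ and in the distributions. The bound is nonasymptotic, and its error term vanishes under the original hypothesis. Under the larger hypothesis some error term is necessary.
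\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $X=(X_1,\ldots,X_n)$ have independent nonnegative coordinates with means $\mu_1,\ldots,\mu_n$. When the means differ, the sample mean estimates $\bar\mu=\frac1n\sum_i\mu_i$, and the natural one-sided null hypothesis is $\bar\mu\le1$. We study Gaffke's test under this hypothesis. Individual means may lie anywhere in $[0,n]$, and nothing is assumed about higher moments.

For $x\in[0,\infty)^n$, the statistic of \citet{Gaffke} is
\begin{equation}
\label{eq:K}
K(x)=\Pp\Big\{\sum_{i=1}^n x_iD_i\le1\Big\}=\Pp\Big\{\sum_{i=1}^n(x_i-1)E_i\le E_0\Big\},
\end{equation}
where $(D_0,\ldots,D_n)\sim\Dir(1,\ldots,1)$ and the $E_i$ are independent unit exponentials. Small values of $K$ are evidence against the null.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ with the following property. If $X_1,\ldots,X_n$ are independent and nonnegative with $\bar\mu\le1$, and $\Delta=\sum_i(\mu_i-1)_+$, then for every $0<\alpha<1$,
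\begin{equation}
\label{eq:main}
\Pp\{K(X)\le\alpha\}\le\alpha\Big(1+C\min\big\{\Delta,\ (\log(1/\alpha))^{-1/20}\big\}\Big).
\end{equation}
\end{theorem}

The error term cannot be dropped. For $n\ge2$ and $\alpha\le1-1/e$, put $p=n(1-(1-\alpha)^{1/n})\in(\alpha,1]$. Let $X_1=n/p$ with probability $p$ and $X_1=0$ otherwise, and let the other variables vanish. Then $\bar\mu=1$, and $K(X)=\alpha$ with probability $p$. So if $\Psi(\alpha)$ is the supremum of the rejection probability over all $n$ and all laws with $\bar\mu\le1$, then for these $\alpha$,
\begin{equation}
\label{eq:Psi}
-\log(1-\alpha)\le\Psi(\alpha)\le\alpha+\frac{C\alpha}{(\log(1/\alpha))^{1/20}},
\qquad\text{and hence}\qquad
\lim_{\alpha\to0}\frac{\Psi(\alpha)}{\alpha}=1.
\end{equation}
By rescaling, Gaffke's lower confidence limit, the $\alpha$-quantile of $\sum_ix_iD_i$, exceeds $\bar\mu$ with probability at most $\Psi(\alpha)$. We have not computed $C$, so the theorem gives no numerical guarantee at a level such as $0.05$. We expect that $\Psi(\alpha)=\alpha+O(\alpha^2)$, in line with the lower bound, but we do not prove this.

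The case $\Delta=0$ of Theorem~\ref{thm:main} is Gaffke's conjecture, proved by \citet{VT}. \citet{MingB} then showed that the resulting confidence interval is asymptotically efficient but inadmissible. \citet{ZD} validated other statistics under the dependent null $\Ee[X_i\mid X_{-i}]\le1$. These results constrain each mean separately. For the null $\bar\mu\le1$, \citet[Theorem~5.2]{MingA} validated a $p$-value built from elementary symmetric polynomials, which is never smaller than $K$ \citep{MingB}. For binary data, $K$ is the Clopper--Pearson $p$-value. Its behavior under unequal success probabilities is governed by the comparison theorem of \citet{Hoeffding}; see \citet{MT} and \citet{BS}, where the failure at a single success, used in the example above, is discussed. Theorem~\ref{thm:main} is a first-order counterpart of Hoeffding's comparison for arbitrary nonnegative variables.

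\paragraph{Proof outline.}
The main work concerns two-point variables whose values lie on either side of the threshold (Section~\ref{sec:twopoint}). Following \citet{VT}, we insert the variables one by one into a chain of subsets, with weights that are nonnegative by a likelihood-ratio inequality. We let the coefficient of $E_0$ in \eqref{eq:K} vary along the chain, which allows variables of any mean to be inserted in any order (Section~\ref{sec:insertion}). The price of unequal means is that the noise $\sum_i(\mu_i-1)(E_i-1)$ must be added to the exponential sum before the variables are inserted.

Adding this noise at the outset can lose a constant factor. We therefore first insert a subset of the variables by other means, chosen so that the exponential sum is unlikely to lie within reach of the noise. Usually a subset with nearly centered means will do. When there is none, rejection essentially requires a very large observation, and the variables that can produce one are handled by a convexity argument (Section~\ref{sec:large}). Section~\ref{sec:global} removes the restrictions on the marginals.

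\section{Two-point systems, chain functionals, and the size bound}
\label{sec:twopoint}

Throughout, $C$ and $c$ are positive absolute constants that may change from line to line. For a finite list $T=(t_1,\ldots,t_k)$ of reals, put $Z_T=\sum_jt_jE_j$ and $F_T(t)=\Pp\{Z_T\le t\}$. Commas in subscripts denote concatenation, so $K(x)=F_{z,-1}(0)$ with $z_i=x_i-1$. Raising an entry of $T$ can only lower $F_T$, and
\begin{equation}
\label{eq:L2}
\|Z_T-t\|_2^2=\textstyle\sum_jt_j^2+\big(\sum_jt_j-t\big)^2.
\end{equation}
If $T$ has a nonzero entry, then $Z_T$ has a log-concave density, so $F_T$ and $1-F_T$ are continuous and log-concave. In that case the inequality of \citet{CW}, for polynomials of degree one, states that
\begin{equation}
\label{eq:CW}
\Pp\{|Z_T-t|\le r\}\le Cr/\|Z_T-t\|_2,\qquad r\ge0.
\end{equation}
Log-concavity of the survival function is preserved under independent sums \citep{BMP}. A variable $Y$ with this property has the law of $\varphi(E_0)$ for a concave nondecreasing $\varphi$. Jensen's inequality gives $\Ee Y\le\varphi(1)$, and therefore
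\begin{equation}
\label{eq:1e}
\Pp\{Y\ge\Ee Y\}\ge1/e.
\end{equation}

Our first lemma says that centered noise can hardly reduce a small probability.

\begin{lemma}[Added noise]
\label{lem:noise}
Let $T$ have a nonzero entry, and let $W$ be independent of $Z_T$ with mean zero. Put $x=F_T(t)$ and $y=\Pp\{Z_T+W\le t\}$.
\begin{enumerate}
\item[(a)] If $-W$ has a log-concave survival function, then $y\ge x/(1+ex)$.
\item[(b)] Suppose that $T$ contains $-1$ and that $-W=\sum_ic_i(B_iE_i'-r_i)$, where $0\le c_i\le1$, $B_i$ is Bernoulli$(r_i)$, $E_i'$ is unit exponential, and all these variables are independent. If $x$ is below an absolute constant, then $y\ge x-2x^{3/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $0<x<1$; the case $x=1$ of (a) follows by lowering $t$ and taking a limit. The convex function $-\log(1-F_T)$ has a value $u\ge x$ and a right derivative $\rho>0$ at $t$. Its tangent line gives
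\begin{equation}
\label{eq:tangent}
y\ge\Ee\big[1-e^{-Y_+}\big],\qquad Y=u-\rho W.
\end{equation}

(a) Let $\gamma=\Pp\{Y>0\}$ and $\nu=\Ee[Y\mid Y>0]$. Then $\gamma\nu\ge\Ee Y=u$, and $\gamma\ge1/e$ by \eqref{eq:1e}. On $[0,\infty)$ the function $v\mapsto\Pp\{Y>v\}/\gamma$ is log-concave, and it has the same initial value and integral as $e^{-v/\nu}$. It therefore lies first above and then below $e^{-v/\nu}$. Hence
\[
y\ge\int_0^\infty e^{-v}\,\Pp\{Y>v\}\,dv\ge\frac{\gamma\nu}{1+\nu}\ge\frac{\gamma\nu}{1+e\gamma\nu}\ge\frac{x}{1+ex}.
\]

(b) The entry $-1$ makes the density of $Z_T$ at most $F_T$, so $\rho\le x/(1-x)\le x^{3/4}$. Let $w^2=\Var Y$, so that $w^2\ge\rho^2\sum_ic_i^2r_i$. If $w\le x^{3/4}$, then
\[
\log\Ee e^{\rho W}\le\sum_i r_i\Big(\rho c_i-\frac{\rho c_i}{1+\rho c_i}\Big)\le w^2,
\]
and \eqref{eq:tangent} gives $y\ge1-(1-x)e^{w^2}\ge x-2x^{3/2}$. If $w>x^{3/4}$, then $\Ee(\rho W)^4\le3w^4+C\rho^4\sum_ic_i^4r_i\le Cw^4$. H\"older's inequality gives $\Ee(-\rho W)_+\ge cw$, and the Paley--Zygmund inequality gives $\Pp\{Y\ge cw\}\ge c$. Thus $y\ge cx^{3/4}\ge x$.
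\end{proof}

A \emph{two-point system} consists of independent variables $z_1,\ldots,z_n$ with
\begin{equation}
\label{eq:system}
z_i\in\{\ell_i,h_i\},\qquad -1\le\ell_i\le0\le h_i,\qquad d_i=h_i-\ell_i>0,\qquad p_i=\Pp\{z_i=h_i\}\in[0,1].
\end{equation}
The means $m_i=\ell_i+p_id_i$ are unrestricted, and we write $s_I=\sum_{i\in I}m_i$. Let $\pi$ be the law of the set of indices at which $z_i=h_i$. For $S\subseteq I\subseteq[n]$, let $z_I(S)$ be the list with entries $h_i$ for $i\in S$ and $\ell_i$ for $i\in I\setminus S$. We abbreviate $F^S=F_{z_{[n]}(S),-1}$.

Fix an increasing payoff $g:2^{[n]}\to[0,\infty)$, and let $g_I:2^I\to[0,\infty)$ be obtained by averaging out the variables outside $I$. A \emph{chain on $I$} is a sequence $S_0\subset\cdots\subset S_r=I$ that grows by one element at each step; $S_0$ need not be empty. Its \emph{edges} are the lists
\begin{equation}
\label{eq:edges}
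e_0=(z_I(S_0),\ell_0),\qquad e_j=(z_I(S_j),\ell_i)\quad\text{if }S_j\setminus S_{j-1}=\{i\}.
\end{equation}
Here $\ell_0=-1$ unless stated otherwise. Every edge has a nonzero entry. For a list $Q$ and a real $t$, define the \emph{chain functional}
\begin{equation}
\label{eq:U}
U_I(Q,t)=\max_{\text{chains on }I}\ \sum_{j=0}^r\big[g_I(S_j)-g_I(S_{j-1})\big]F_{e_j,Q}(t),\qquad g_I(S_{-1})=0.
\end{equation}
It is nondecreasing in $t$. If $g$ is the indicator of an increasing family $R$, then
\begin{equation}
\label{eq:ends}
U_\varnothing(Q,t)=\pi(R)\,F_{-1,Q}(t),\qquad
U_{[n]}(Q,t)\le\max_{S\in R}F^S(t)\quad\text{if $Q$ has no negative entry},
\end{equation}
with $\max\varnothing=0$. The inequality holds because at most one bracket in \eqref{eq:U} is nonzero and every $\ell_i\ge-1$. The next two lemmas, proved in Sections~\ref{sec:insertion} and~\ref{sec:large}, connect the two ends in \eqref{eq:ends}.

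\begin{lemma}[Insertion]
\label{lem:insert}
Let $\ell_0<0$ be arbitrary, let $i\notin I$, and put $J=I\cup\{i\}$. Let $b>0$ satisfy $b\ge2|m_i|$.
\begin{enumerate}
\item[(a)] $U_I((Q,m_i),t)\le U_J(Q,t)$.
\item[(b)] $U_I((b),t)\le U_J((b),t+m_i+m_i^2/b)$.
\item[(c)] If $t>0$, $t+m_i>0$, and $h_j\ge b$ for all $j\in J$, then $U_I(\varnothing,t)\le U_J(\varnothing,t+m_i+m_i^2/b)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Large values]
\label{lem:large}
Suppose that $h_i\ge H>0$ for all $i\in I$ and that $g_I(\varnothing)=0$. With $G=\sum_{i\in I}p_id_i$ and $a=\sum_{i\in I}\ell_i^2/H$,
\[
\Ee_\pi g\le e^{(G+a+1)/H}\,U_I(\varnothing,s_I+a).
\]
\end{lemma}

\begin{proposition}[Two-point bound]
\label{prop:twopoint}
For every two-point system, with $s=\sum_im_i$, and every $0<\beta<1$,
\[
\pi\{S:F^S(s)\le\beta\}\le(1+C\eps)\beta,\qquad \eps=(\log(1/\beta))^{-1/20}.
\]
\end{proposition}
\begin{proof}
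By enlarging $C$, we may assume that $\eps$ is below any given absolute constant. Put $\tau=(\sum_im_i^2)^{1/2}$ and $N=\sum_im_i(E_i-1)$, so that $\|N\|_2=\tau$.

\medskip\noindent\emph{Step 1: limiting the growth of $F^S$.}
Apply Lemma~\ref{lem:insert}(a) $n$ times, starting from $Q=(m_1,\ldots,m_n)$. By \eqref{eq:ends}, every increasing family $R$ and every real $t$ satisfy
\begin{equation}
\label{eq:rough}
\pi(R)\,\Pp\{N\le t+E_0\}\le\max_{S\in R}F^S(s+t).
\end{equation}
Since $\Pp\{N\le E_0\}=\Ee e^{-N_+}\ge e^{-\tau}$, this proves the proposition if $\tau\le\eps$. Assume from now on that $\tau>\eps$.

By \eqref{eq:CW} and \eqref{eq:1e}, there is an absolute $c_*>0$ with $\Pp\{N\le-c_*\tau\}\ge1/4$. So \eqref{eq:rough} bounds the probability of $\{S:F^S(s-c_*\tau)\le\eps\beta\}$ by $4\eps\beta$. By log-concavity, every other $S$ with $F^S(s)\le\beta$ belongs to the increasing family
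\begin{equation}
\label{eq:R}
R=\{S:F^S(s+t)\le\beta e^{\lambda t}\text{ for all }t\ge0\},\qquad\lambda=\frac{\log(1/\eps)}{c_*\tau}.
\end{equation}
It remains to prove $\pi(R)\le(1+C\eps)\beta$.

\medskip\noindent\emph{Step 2: adding the noise midway.}
Let $g$ be the indicator of an increasing family $R'\subseteq R$. Let $Q$ have no negative entry, and let $0\le a\le C\tau\eps^{3/2}\log(1/\eps)$, so that $\lambda a\le C\eps$. Suppose that a set $I$ satisfies
\begin{equation}
\label{eq:spread}
\|Z_{e_j,Q}-s_I-a\|_2\ge\tau\eps^{-2}\quad\text{for every chain on $I$ and every $j$ with }g_I(S_j)>0.
\end{equation}
We claim that then
\begin{equation}
\label{eq:finish}
U_I(Q,s_I+a)\le(1+C\eps)\beta.
\end{equation}
Let $Q'=(m_i)_{i\notin I}$ and $W=\sum_{i\notin I}m_i(E_i'-1)$, with fresh exponentials $E_i'$. For an edge as in \eqref{eq:spread}, put
\[
x=F_{e_j,Q}(s_I+a),\qquad y=F_{e_j,Q,Q'}(s+a)=\Pp\{Z_{e_j,Q}+W\le s_I+a\}.
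\]
If $x\le\eps$, Lemma~\ref{lem:noise}(a) gives $x\le(1+e\eps)y$. If $x>\eps$, condition on $W$ and use \eqref{eq:CW} to get $x-y\le C\eps^2\,\Ee|W|/\tau\le C\eps x$. Edges with $g_I(S_j)=0$ do not contribute to \eqref{eq:U}. Thus $U_I(Q,s_I+a)\le(1+C\eps)U_I((Q,Q'),s+a)$. By Lemma~\ref{lem:insert}(a), \eqref{eq:ends} and \eqref{eq:R}, the last functional is at most $\beta e^{\lambda a}$. This proves \eqref{eq:finish}.

\medskip\noindent\emph{Step 3: nearly centered subsets.}
Call $I$ \emph{quiet} if $\sum_{i\in I}m_i^2\le\eps^3\tau^2$. For a quiet set we take
\[
b=2\eps^{3/2}\tau,\qquad Q=(b),\qquad a=b\,(1+\log(1/\eps)).
\]
Since $F_{-1,b}(b\log(1/\eps))\ge1-\eps$ and $\sum_{i\in I}m_i^2/b\le b$, repeated use of Lemma~\ref{lem:insert}(b) gives $(1-\eps)\pi(R')\le U_I(Q,s_I+a)$. Hence
\begin{equation}
\label{eq:quiet}
\pi(R')\le(1+C\eps)\beta\quad\text{if some quiet set satisfies \eqref{eq:spread}.}
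\end{equation}
Quiet sets come from the pigeonhole principle. If numbers $v_i\in[0,w]$ have sum at least $4w\eps^{-3}$, we can greedily form $\lceil\eps^{-3}\rceil$ disjoint index sets, each with sum in $[w,2w]$, and one of them is quiet.

\medskip\noindent\emph{Step 4: choosing the subset.}
Put
\[
H=\tau\eps^{-15/2}\ge1,\qquad L=\{i:h_i>H\},\qquad G=\sum_{i\in L}p_id_i,\qquad V=\sum_{i\notin L}\Ee z_i^2.
\]

\emph{Case 1: $G\ge4\tau\eps^{-5}$.}
We have $p_id_i=m_i-\ell_i\le\tau+1\le\tau\eps^{-2}$. So there is a quiet $I\subseteq L$ with $\sum_{i\in I}p_id_i\ge\tau\eps^{-2}$. An edge with $S_j\ne\varnothing$ has an entry larger than $H$. If $S_j=\varnothing$, then $j=0$ and
\[
\Ee Z_{e_0,b}-s_I-a=-\textstyle\sum_{i\in I}p_id_i-1+b-a\le-\tau\eps^{-2}.
\]
By \eqref{eq:L2}, condition \eqref{eq:spread} holds, and \eqref{eq:quiet} applies with $R'=R$.

\smallskip
\emph{Case 2: $V\ge4H^2\eps^{-4}$.}
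There is a quiet $I$, disjoint from $L$, with $V_I=\sum_{i\in I}\Ee z_i^2\ge H^2/\eps$. On $[-H,H]$, the function $\phi(z)=z+z^2/(2H)$ is nondecreasing and $|\phi(z)|\le\frac32|z|$. The sum $\sum_{i\in I}\phi(z_i)$ has mean $s_I+V_I/(2H)$ and variance at most $\frac94V_I$. By Chebyshev's inequality, the increasing event
\[
\mathcal T=\Big\{\textstyle\sum_{i\in I}\phi(z_i)\ge s_I+V_I/(4H)\Big\}
\]
has probability at least $1-36\eps$. Increasing events are nonnegatively correlated under a product measure \citep{Harris}, so $R'=R\cap\mathcal T$ has $\pi(R')\ge(1-36\eps)\pi(R)$. If $g_I(S_j)>0$, then the list $z_I(S_j)$ satisfies
\[
\textstyle\sum_{i\in I}z_i^2\ge V_I/4\ge H^2\qquad\text{or}\qquad\sum_{i\in I}z_i-s_I\ge V_I/(8H)\ge H/(8\eps).
\]
In the second case $\Ee Z_{e_j,b}-s_I-a\ge H/(8\eps)-1-a\ge H$. Again \eqref{eq:L2} gives \eqref{eq:spread}, and \eqref{eq:quiet} applies.

\smallskip
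\emph{Case 3: $G<4\tau\eps^{-5}$ and $V<4H^2\eps^{-4}=4\tau^2\eps^{-19}$.}
Let $R'=\{S\in R:S\cap L\ne\varnothing\}$, and apply Lemma~\ref{lem:large} with $I=L$. From $-\ell_i=p_id_i-m_i\in[0,1]$ we get $\ell_i^2\le2m_i^2+2p_id_i$. Since $\tau>\eps$, the quantities in that lemma satisfy
\[
a\le\frac{2\tau^2+2G}{H}\le\frac{C\tau^2\eps^{-6}}{H}=C\tau\eps^{3/2},\qquad\frac{G+a+1}{H}\le C\eps.
\]
Every edge with $g_L(S_j)>0$ has an entry larger than $H$, so \eqref{eq:spread} holds with $Q=\varnothing$. Lemma~\ref{lem:large} and \eqref{eq:finish} give $\pi(R')\le(1+C\eps)\beta$.

We finish by showing that $\pi(R\setminus R')\le\eps\beta$. Let $S\in R\setminus R'$, with list $z$, and put $Z=Z_{z,-1}-s$. Since $0<F^S(s)<1$, the concave function $\log F^S$ has a positive right derivative $\lambda_1$ at $s$. With $\lambda_2=\min\{\lambda,\lambda_1\}$, its tangent line and \eqref{eq:R} give $\Pp\{Z\le t\}\le\beta e^{\lambda_2t}$ for all real $t$. Integration gives $\Ee e^{-\zeta Z}\le4\beta^{3/4}$ at $\zeta=\frac34\lambda_2$. Finiteness forces $\zeta<1$, and so
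\[
\prod_{i=1}^n(1+\zeta z_i)e^{-\zeta m_i}=\frac{1}{(1-\zeta)\,\Ee e^{-\zeta Z}}\ge\frac{\beta^{-3/4}}4.
\]
The factors with $i\in L$ lie in $(0,1]$, because $z_i=\ell_i\le m_i$ there. Thus the entire function $M(\zeta)=\prod_{i\notin L}(1+\zeta z_i)e^{-\zeta m_i}$ has $\sup_{[0,\lambda]}|M|\ge\beta^{-3/4}/4$. On the other hand, for every complex $\zeta$,
\[
\Ee_\pi|M(\zeta)|^2=\prod_{i\notin L}\big(1+2m_i\operatorname{Re}\zeta+|\zeta|^2\Ee z_i^2\big)e^{-2m_i\operatorname{Re}\zeta}\le e^{|\zeta|^2V}.
\]
By Cauchy's formula, $\sup_{[0,\lambda]}|M|$ is at most twice the average of $|M|$ on the circle $|\zeta|=2\lambda$. Markov's inequality now gives $\pi(R\setminus R')\le64\beta^{3/2}e^{4\lambda^2V}$. This is at most $\eps\beta$ for small $\eps$, because $\lambda^2V\le C\eps^{-19}\log^2(1/\eps)$ while $\log(1/\beta)=\eps^{-20}$.
\end{proof}

\section{Proof of the insertion lemma}
\label{sec:insertion}

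The argument adapts the local insertion lemma of \citet{VT}. Drop the index $i$ from $\ell,h,d,p,m$, and put $q=1-p$. Add an independent $\mathcal N(0,\eta^2)$ variable to every $Z_T$, so that $F_T$ is smooth with a positive log-concave density $f_T$. We let $\eta\to0$ at the end. The chain functionals then converge, since there are finitely many chains and every edge has a continuous distribution function.

Write $\partial$ for differentiation in $t$. Integration by parts gives $F_T=(1+a\partial)F_{T,a}$ for every real $a$. Since $1+m\partial=p(1+h\partial)+q(1+\ell\partial)$, it follows that
\begin{equation}
\label{eq:identities}
F_{T,a}-F_{T,a'}=(a'-a)f_{T,a,a'},\qquad(1+m\partial)F_{T,\ell,h}=pF_{T,\ell}+qF_{T,h}.
\end{equation}
All three parts of the lemma will follow from
\begin{equation}
\label{eq:master}
U_I(Q,t)\le\max_{\text{chains on }J}\ \sum_j\big[g_J(S'_j)-g_J(S'_{j-1})\big]\,(1+m\partial)F_{e'_j,Q}(t),
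\end{equation}
where $S'_j$ and $e'_j$ are the sets and edges of the chain on $J$.

\begin{proof}[Proof of \eqref{eq:master}]
Fix a chain $S_0\subset\cdots\subset S_r$ attaining $U_I(Q,t)$, and write $S_j^+=S_j\cup\{i\}$. We suppress $Q$, which belongs to every list, and the argument $t$. Put $Y_j=z_I(S_j)$, $F_j=F_{e_j}$, and
\begin{align*}
A_j&=(1+m\partial)F_{e_j,h}=F_j-qd\,f_{e_j,h},& O_j&=(1+m\partial)F_{Y_j,\ell,h},\\
B_j&=(1+m\partial)F_{e_j,\ell}=F_j+pd\,f_{e_j,\ell},& \theta_j&=\frac{qf_{e_j,h}}{qf_{e_j,h}+pf_{e_j,\ell}}.
\end{align*}
Set $\theta_{-1}=1$ and $\theta_{r+1}=F_{r+1}=A_{r+1}=B_{r+1}=0$. Then
\begin{equation}
\label{eq:level}
\theta_jB_j+(1-\theta_j)A_j=F_j,\qquad0\le j\le r+1.
\end{equation}

We first show that $\theta_j$ is nonincreasing. Up to order, $e_j=(Y_j,a)$ with $a\le0$, and for $j<r$ also $e_{j+1}=(Y_j,a')$ with $a'\ge0$. For $u\le u'$ and $v\le v'$, log-concavity of $f=f_{Y_j}$ gives
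\[
f(t-u-v')\,f(t-u'-v)\ge f(t-u-v)\,f(t-u'-v').
\]
Substitute $(u,u',v,v')=(aE_1,a'E_2,\ell E_3,hE_4)$ and take expectations. The result is $f_{e_j,h}f_{e_{j+1},\ell}\ge f_{e_j,\ell}f_{e_{j+1},h}$, so $\theta_j\ge\theta_{j+1}$.

Now draw $k\in\{-1,0,\ldots,r\}$ with probability $\theta_k-\theta_{k+1}$. For $k\ge0$ form the chain
\[
S_0\subset\cdots\subset S_k\subset S_k^+\subset\cdots\subset S_r^+,
\]
whose edges carry the values $B_0,\ldots,B_k,O_k,A_{k+1},\ldots,A_r$ in \eqref{eq:master}. For $k=-1$ form the chain $S_0^+\subset\cdots\subset S_r^+$, with values $A_0,\ldots,A_r$. After summation by parts, the expectation of the sum in \eqref{eq:master} is $\sum_j[\omega_jg_J(S_j)+\omega_j^+g_J(S_j^+)]$, where
\begin{align*}
\omega_j&=\theta_j(B_j-O_j)-\theta_{j+1}(B_{j+1}-O_j),\\
\omega_j^+&=(1-\theta_j)(A_j-O_j)-(1-\theta_{j+1})(A_{j+1}-O_j).
\end{align*}
By \eqref{eq:level}, $\omega_j+\omega_j^+=F_j-F_{j+1}$. Since $e_j=(Y_j,a)$, the identities \eqref{eq:identities} give $A_j-O_j=(\ell-a)(pf_{e_j,\ell}+qf_{e_j,h})$, and hence
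\[
(1-\theta_j)(A_j-O_j)=p(\ell-a)f_{Y_j,a,\ell}=p(F_j-F_{Y_j,\ell}).
\]
For $j<r$, the same computation with $a'$ gives $(1-\theta_{j+1})(A_{j+1}-O_j)=p(F_{j+1}-F_{Y_j,\ell})$. Thus $\omega_j^+=p(F_j-F_{j+1})$ for $j<r$, while
\[
\omega_r^+=p(F_r-F_{Y_r,\ell})+O_r=pF_r+qF_{Y_r,h}\ge pF_r.
\]
As $g_J$ is increasing and $g_I(S_j)=qg_J(S_j)+pg_J(S_j^+)$, the expectation is at least $\sum_j(F_j-F_{j+1})g_I(S_j)=U_I(Q,t)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:insert}]
For (a), use \eqref{eq:master} with $(Q,m)$ in place of $Q$, together with $(1+m\partial)F_{T,m}=F_T$.

If a list $T$ has an entry at least $b$, then $f_T(t)e^{t/b}$ is nondecreasing in $t$. Hence $F_T(t+v)\ge F_T(t)+b(1-e^{-v/b})f_T(t)$ for every real $v$. Taking $v=-b\log(1-m/b)\le m+m^2/b$ gives
\begin{equation}
\label{eq:shift}
(1+m\partial)F_T(t)\le F_T(t+m+m^2/b).
\end{equation}
With \eqref{eq:master}, this proves (b). In (c), each edge either has an entry at least $b$ or has no positive entry. In the latter case both sides of \eqref{eq:shift} tend to $1$ as $\eta\to0$, because $t>0$ and $t+m>0$. This proves (c).
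\end{proof}

\section{Proof of the large-value lemma}
\label{sec:large}

Lemma~\ref{lem:insert}(c) needs positive thresholds, whereas $s_I$ may be negative. We apply it to an auxiliary system in which the low values are raised and the high values tend to infinity. In the limit the distribution functions become convex, which lets us move the low values back.

\begin{proof}[Proof of Lemma~\ref{lem:large}]
If $G=0$ then $\Ee_\pi g=0$, so assume $G>0$. For $i\in I\cup\{0\}$ put $c_i=-\ell_i$ and $\tilde c_i=c_i/(1+c_i/H)$. Let
\[
\sigma=G-\sum_{i\in I}\tilde c_i=s_I+\sum_{i\in I}(c_i-\tilde c_i)\le s_I+a.
\]
If $\sigma\ge0$, put $t=0$. Otherwise choose $t>0$ with $\sum_{i\in I}\min\{\tilde c_i,t\}=-\sigma$; this is possible with $t<\max_{i\in I}\tilde c_i\le\tilde c_0$, because $G>0$. Put $t_i=\min\{\tilde c_i,t\}$ and $c_i'=\tilde c_i-t_i$. Then $t_0=t$, $c_0'>0$, and $G-\sum_{i\in I}c_i'=\sigma_+$.

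\medskip\noindent\emph{The auxiliary system.}
For nonempty $S\subseteq I$ let $w(S)=\min_{i\in S}[g_I(S)-g_I(S\setminus\{i\})]\ge0$, and let $w(\varnothing)=0$. Induction on $|T|$ shows that $g_I(T)\le\sum_{S\subseteq T}w(S)$. For large $\kappa$, consider the system on $I$ with low values $-c_i'$, high values $\kappa d_i-c_i'$, and probabilities $p_i/\kappa$, with $\ell_0$ replaced by $-c_0'$. Give it the increasing payoff
\[
g^\kappa(T)=\sum_{S\subseteq T}\kappa^{|S|}w(S).
\]
The expectation of $g^\kappa$ in this system is $\sum_Sw(S)\prod_{i\in S}p_i\ge\Ee_\pi g$.

The auxiliary means $p_id_i-c_i'$ do not depend on $\kappa$ and add up to $\sigma_+\ge0$. In decreasing order, their partial sums are therefore nonnegative. Insert the variables in this order by Lemma~\ref{lem:insert}(c), with $b$ the smallest auxiliary high value. Start from the threshold $1/\kappa$, where the functional for the empty set equals the expectation of $g^\kappa$. This produces a chain on $I$, with auxiliary edges $e_j^\kappa$, such that
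\begin{equation}
\label{eq:aux}
\Ee_\pi g\le\sum_j\big[g^\kappa(S_j)-g^\kappa(S_{j-1})\big]F_{e_j^\kappa}\big(\sigma_++O(1/\kappa)\big).
\end{equation}
Along a sequence $\kappa\to\infty$ the chain is constant.

For positive $y_1,\ldots,y_k$, integration over a simplex gives
\begin{equation}
\label{eq:simplex}
\frac{v_+^k}{k!\prod_iy_i}\,e^{-v/\min_iy_i}\le\Pp\Big\{\sum_iy_iE_i\le v\Big\}\le\frac{v_+^k}{k!\prod_iy_i}.
\end{equation}
Write $k_j=|S_j|$, and let $\mathcal D_j=(I\setminus S_j)\cup\{o_j\}$ index the low entries of the $j$th edge. Here $o_0=0$, and $\{o_j\}=S_j\setminus S_{j-1}$ for $j\ge1$. The $j$th bracket in \eqref{eq:aux} equals $\kappa^{k_j}(w(S_j)+O(1/\kappa))$, and it vanishes if $k_j=0$. By \eqref{eq:simplex} and $d_i\ge h_i$, letting $\kappa\to\infty$ gives
\begin{equation}
\label{eq:limit}
\Ee_\pi g\le\sum_{j:\,k_j\ge1}w(S_j)\,\frac{\Ee\big(\sigma_++\sum_{i\in\mathcal D_j}c_i'E_i\big)^{k_j}}{k_j!\prod_{i\in S_j}h_i}.
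\end{equation}

\medskip\noindent\emph{Restoring the low values.}
Fix $j$ with $k_j\ge1$ and drop it from the notation. We claim that
\begin{equation}
\label{eq:convex}
\Ee\Big(\sigma_++\sum_{i\in\mathcal D}c_i'E_i\Big)^k\le\Ee\Big(\sigma+\sum_{i\in\mathcal D}\tilde c_iE_i\Big)_+^k.
\end{equation}
This is an equality if $\sigma\ge0$. If $\sigma<0$, put $u=\sum_{\mathcal D}c_i'E_i$ and $v=\sigma+\sum_{\mathcal D}t_iE_i$. Since $(u+v)_+^k\ge u^k+ku^{k-1}v$, with $u^0=1$, it suffices to show that $\Ee[u^{k-1}v]\ge0$. Let $\mathcal D'=\{i\in\mathcal D:c_i'>0\}$. On $\mathcal D'$ we have $t_i=t$, and the exponentials outside $\mathcal D'$ are independent of $u$. As $u^{k-1}$ is homogeneous of degree $k-1$,
\[
\Ee\Big[u^{k-1}\sum_{i\in\mathcal D'}E_i\Big]=(|\mathcal D'|+k-1)\,\Ee u^{k-1}.
\]
Using $\sigma=-\sum_{i\in I}t_i$, we obtain
\[
\Ee[u^{k-1}v]=\Big(\sigma+\sum_{i\in\mathcal D}t_i+(k-1)t\Big)\Ee u^{k-1}=\Big(t_o-\sum_{i\in S}t_i+(k-1)t\Big)\Ee u^{k-1}.
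\]
This is nonnegative, because every $t_i\le t$, and either $o\in S$ or $t_o=t$. So \eqref{eq:convex} holds.

Finally, let $e$ be the corresponding edge of the original system, and put $\Gamma=\sigma+\sum_{\mathcal D}c_iE_i$. The lower bound in \eqref{eq:simplex} and a rescaling of each exponential give
\[
k!\prod_{i\in S}h_i\cdot F_e(\sigma)\ge\Ee\big[\Gamma_+^ke^{-\Gamma/H}\big]
=\frac{e^{-\sigma/H}}{\prod_{i\in\mathcal D}(1+c_i/H)}\;\Ee\Big(\sigma+\sum_{i\in\mathcal D}\tilde c_iE_i\Big)_+^k.
\]
The fraction is at least $e^{-(G+a+1)/H}$, since $\sigma+\sum_{\mathcal D}c_i\le G+a+1$. Combine this with \eqref{eq:limit} and \eqref{eq:convex}, and use $w(S_j)\le g_I(S_j)-g_I(S_{j-1})$ and $\sigma\le s_I+a$.
\end{proof}

\section{Passage to general marginals}
\label{sec:global}

When the means differ, a variable may take all its values on one side of the threshold, which \eqref{eq:system} excludes. The following lemma lets us translate such a variable toward the threshold.

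\begin{lemma}[Translation]
\label{lem:translate}
Let $z_1,\ldots,z_n\ge-1$ be real numbers, and let $\delta_i$ lie between $0$ and $z_i$. If $F_{z,-1}(0)\le\alpha$ and $\alpha$ is below an absolute constant, then
\[
F_{z-\delta,-1}\Big(-\sum_i\delta_i\Big)\le\alpha+C\alpha^{3/2}.
\]
\end{lemma}
\begin{proof}
Characteristic functions show that, for $0\le r\le1$,
\begin{equation}
\label{eq:split}
z_iE\ \overset{d}{=}\ \big[(z_i-rz_i)E+rz_i\big]+z_i(BE'-r),
\end{equation}
where $B$ is Bernoulli$(r)$, $E$ and $E'$ are unit exponential, and the three are independent.

We first move the negative entries. Let $\delta_i'=\min\{\delta_i,0\}$ and $x(t)=F_{z-t\delta',-1}(-t\sum_i\delta_i')$ for $0\le t\le1$. This function is continuous, and $x(0)\le\alpha$. Use \eqref{eq:split} with $r=t\delta_i/z_i$ for each $i$ with $\delta_i<0$. Whenever $x(t)\le2\alpha$, Lemma~\ref{lem:noise}(b) then gives $x(t)\le\alpha+2(2\alpha)^{3/2}<2\alpha$. By continuity this bound holds at $t=1$.

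Next use \eqref{eq:split} with $r=\delta_i/z_i$ for each $i$ with $\delta_i>0$. The variable $z_i(r-BE')$ has survival function $1-re^{(v-\delta_i)/z_i}$ for $v<\delta_i$ and $0$ for $v\ge\delta_i$, which is log-concave. The sum of these variables has the same property. Lemma~\ref{lem:noise}(a) shows that $x=F_{z-\delta,-1}(-\sum_i\delta_i)$ satisfies $x/(1+ex)\le x(1)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with the logarithmic bound, for which we may assume that $\alpha$ is small. Adding a nonnegative constant to $X_1$ can only lower $K$, so we may also assume $\bar\mu=1$. Every law on $[0,\infty)$ with finite mean is a mixture of laws on at most two nonnegative points with the same mean; for a positive mean this is the two-point mixture lemma of \citet{VT} after rescaling. By conditioning on independent mixing parameters, we may assume that each $z_i=X_i-1$ takes at most two values, with $\sum_i\Ee z_i=0$.

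Let $\delta_i$ be the point nearest to $0$ in the convex hull of the values of $z_i$. Then $\delta_i$ lies between $0$ and each of these values. The variables $z_i-\delta_i$ form a two-point system \eqref{eq:system} with total mean $s=-\sum_i\delta_i$. (A constant variable becomes $0$, and we give it $\ell_i=0$, $h_i=1$, $p_i=0$.) By Lemma~\ref{lem:translate}, $K(X)\le\alpha$ implies $F_{z-\delta,-1}(s)\le\beta$, where $\beta=\alpha+C\alpha^{3/2}$. Proposition~\ref{prop:twopoint} now yields
\[
\Pp\{K(X)\le\alpha\}\le\alpha\big(1+C(\log(1/\alpha))^{-1/20}\big).
\]

The bound in terms of $\Delta$ is a consequence of the theorem of \citet{VT}. Return to the original variables and put $\nu_i=\max\{\mu_i,1\}$. The vector $(D_1,\ldots,D_n)$ is uniform on the simplex $\{y\ge0:\sum_iy_i\le1\}$, which coordinatewise division by $\nu$ maps into itself. A change of variables gives $K(x/\nu)\le K(x)\prod_i\nu_i\le e^\Delta K(x)$. Each $X_i/\nu_i$ has mean at most $1$, so $K(X/\nu)$ is a $p$-value, and $\Pp\{K(X)\le\alpha\}\le e^\Delta\alpha$. This is at most $(1+2\Delta)\alpha$ if $\Delta\le1$. If $\Delta>1$ attains the minimum in \eqref{eq:main}, then $\alpha>1/e$, and \eqref{eq:main} is trivial for $C\ge2$.
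\end{proof}

\end{document}
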